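\documentclass[pre,twocolumn,amsmath,amssymb,floatfix]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\scp}{\sigma_c^{\mathrm{cp}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Rigorous Easy--Hard Thresholds of Linear Programming for Traveling Salesperson Problems near a Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Traveling Salesperson Problem is NP-hard, yet linear programs (LPs) solve many of its instances exactly. For $N$ cities displaced at random by at most $\sigma$ from a circle, Schawe and Hartmann found numerically that several LPs undergo easy--hard transitions. We analyze this ensemble rigorously and show that the transitions are caused by rare local configurations, well below the extrapolated critical points. The LP with subtour elimination constraints has a sharp threshold, which we characterize by a deterministic extremal problem. It lies between $0.61$ and $0.71$, against the estimate $1.07(5)$, and its finite-size exponent is at most $1/3$. The degree LP has threshold exactly $1/4$, with a finite-size shift of order $\ln\ln N/\ln N$. Blossom inequalities fail already at $\sigma=1$. For Gaussian disorder the threshold is zero, so the scaling is not universal.
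\end{abstract}

\maketitle

In the \emph{Traveling Salesperson Problem} (TSP) one seeks a closed tour of minimum length through $N$ cities. The problem is NP-hard even for Euclidean distances \cite{papa}. The most successful exact solvers start from a linear programming (LP) relaxation and strengthen it by cutting planes \cite{dfj,abcc}. It is therefore natural to ask on which instances the relaxation alone finds the tour.

In random ensembles the answer can change abruptly with a control parameter \cite{hw}, as was seen for LP relaxations of vertex cover \cite{dh}. For the TSP, Schawe and Hartmann \cite{sh} displaced cities from a circle by a random amount of at most $\sigma$. From systems with $N\le1448$ they inferred that the LP with subtour elimination constraints stops finding the tour at $\scp=1.07(5)$. They fitted the finite-size transition points by $\scp+aN^{-b}$ with $b=0.43(3)$. They also reported transitions for a weaker and a stronger LP, and compatible exponents for Gaussian and three-dimensional disorder.

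The rigorous results known to us concern other settings. Frieze and Pegden \cite{fp} proved that the subtour LP has a gap on uniformly random points, and Pegden and Sevekari \cite{ps} extended this to comb inequalities of bounded size. We borrow their strategy of finding a fixed bad configuration inside a random instance. Bagaria \emph{et al.} \cite{bagaria} determined when the degree LP recovers a planted tour from independent edge weights. Edelsbrunner, Rote and Welzl \cite{erw} related that LP to the necklace condition. Alkema \emph{et al.} \cite{alkema} solved sparse instances in narrow strips in polynomial time by dynamic programming. None of these works locates the transitions of Ref.~\cite{sh}. Here we determine two of the thresholds exactly and bound the others tightly enough to exclude the extrapolated values. No simulations are used.

The ensemble is as follows. Let $o_1,\dots,o_N$ be equally spaced on a circle of radius $N/2\pi$, so that neighbors are at distance $1-O(N^{-2})$. City $i$ lies at $o_i+\xi_i\in\mathbb R^d$, where $d=2$ or $3$ and the $\xi_i$ are independent. The length $|\xi_i|$ is uniform on $[0,\sigma]$, and the angles of $\xi_i$ are uniform and independent of the length. Thus $\xi_i$ has mean zero and a density bounded below on the ball of radius $\sigma$. The parameter $\sigma$ may depend on $N$ but stays bounded. We write \emph{whp} for ``with probability tending to one as $N\to\infty$''.

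Let $c_{ij}$ be the Euclidean distances, and let $x(\delta(S))$ be the total weight of the edges leaving a set $S$ of cities. The \emph{subtour LP} \cite{dfj} minimizes $c\cdot x$ over $0\le x_{ij}\le1$ subject to
\begin{align}
x(\delta(i))&=2 &&\text{for every city } i,\label{deg}\\
x(\delta(S))&\ge2 &&\text{for every proper } S\ne\varnothing.\label{sec}
\end{align}
The \emph{degree LP} omits Eq.~\eqref{sec}. An LP \emph{solves} an instance if a tour is among its optimal solutions. Otherwise it \emph{fails}.

We also need the \emph{path LP} of a sequence of cities with first city $s$ and last city $t$. It prescribes degree $1$ at $s$ and $t$ and degree $2$ elsewhere. It requires $x(\delta(S))\ge2$ for nonempty $S$ containing neither end, and $x(\delta(S))\ge1$ for $S$ containing exactly one end. Its integer solutions are the Hamiltonian paths from $s$ to $t$.

A \emph{string} is a sequence of points $q_i=(i,0)+\zeta_i\in\mathbb R^d$, $0\le i\le n$. Its \emph{radius} is $\max_i|\zeta_i|$. With $\eta=1/20$, we call it \emph{padded} if
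\[
|\zeta_i|<\eta\sqrt{1+\min(i,n-i)}\quad\text{for all }i.
\]
An \emph{obstruction} is a padded string whose path LP has no integer optimum. This property survives small perturbations. Our main result is the following.

\begin{theorem}\label{main}
Let $\scp$ be the infimum of the radii of all obstructions in $\mathbb R^d$.

(i) $0.61\le\scp<0.71$.

(ii) For fixed $\sigma>\scp$, the subtour LP fails whp.

(iii) For $\sigma\le\scp+N^{-1/3}(\ln N)^{-12}$, it solves the instance whp.
\end{theorem}

The proof rests on three lemmas. The first shows that the circle falls apart into independent pieces.

Call city $g$ a \emph{gate} if $|\xi_{g+k}|<\eta\sqrt{1+|k|}$ for all $|k|\le N/2$. Call it a \emph{strong gate} if this holds with $\eta/2$ in place of $\eta$. Only boundedly many of these conditions can be violated, and they hold together with probability bounded away from zero. By independence, whp every arc of $(\ln N)^3$ cities contains a strong gate.

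We can therefore cut the circle at strong gates into \emph{blocks} of between $(\ln N)^3$ and $L=(\ln N)^4$ steps. Consecutive blocks share an end city. Up to a rigid motion, each block is a string with $|\zeta_i|=|\xi_i|+O(L^2/N)$.

Independence also shows that a fixed padded string of radius less than $\sigma$ occurs whp, to any fixed accuracy, as an arc between two gates. We can make this arc a block and cut the rest of the circle as before. We call this \emph{planting} the string.

\begin{lemma}\label{gates}
Let $N$ be large and $|\xi_i|\le\ln N$ for all $i$. Let a set of gates cut the circle into blocks of at most $L$ steps.

(a) The optimal solutions of the subtour LP are the concatenations of optimal solutions of the path LPs of the blocks.

(b) Suppose that in every block the path through the cities in their given order has length at most $2c_{st}-1/2$. Then the optimal tours are the concatenations of shortest Hamiltonian paths of the blocks.
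\end{lemma}

\begin{proof}
In this proof only the chosen gates count as gates. Concatenations are feasible. Indeed, a set that separates two gates is cut with weight at least $1$ in two blocks. For any other set, it or its complement contains no gate and is cut with weight at least $2$ in some block. Let $\lambda_B$ be the value of the path LP of block $B$. We bound $c\cdot x$ from below for a feasible $x$, which we may take to be a vertex of the polytope and hence rational.

\emph{Geometry at a gate.} For $1\le|k|\le\sqrt N$, the vector from a gate $g$ to city $g+k$ differs from $k$ times the unit tangent by at most $0.15\sqrt{|k|}$, curvature included. So it makes an angle below $9^\circ$ with the tangent line, and its tangential component has size at least $0.85|k|$. Its length exceeds that size by at most $0.15^2/1.7$. For cities $i,j$ in this range it follows that
\begin{equation}\label{detour}
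c_{ig}+c_{gj}-c_{ij}\
\begin{cases}\le1/4&\text{on opposite sides of }g,\\ \ge1/2&\text{on the same side.}\end{cases}
\end{equation}
The second case uses $c_{ij}\le\max(c_{ig},c_{gj})$.

\emph{Distributing $x$ over the blocks.} Call an edge \emph{long} if its ends are more than $\sqrt N$ steps apart, and \emph{short} otherwise. Let $W$ be the weight of the long edges. Let $T_g$ be the weight of the short edges that jump over $g$, and put $T=\sum_gT_g$.

Subdivide every short edge at the gates it jumps over, and give each piece to its block. Delete every long edge. Join each of its ends that is not a gate to an end of its own block, with the same weight. This defines weights $y_B$ on the blocks. Long edges have length at least $\sqrt N/2$, and blocks have diameter at most $2L$. So Eq.~\eqref{detour} gives
\begin{equation}\label{upper}
\sum_Bc\cdot y_B\le c\cdot x+T/4-(\sqrt N/2-4L)W.
\end{equation}
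Sets avoiding the ends $s,t$ of $B$ are still cut with weight at least $2$. Let $\mu_B$ be the minimum weight of an $s$--$t$ cut in $y_B$. Add an edge $st$ of weight $u_B=\max(0,1-\mu_B)$. The result $y_B'$ satisfies all cut constraints of the path LP.

\emph{Removing surplus degree.} Obtain $\tilde c$ on $B$ by subtracting $1/4$ from $c_{ij}$ for each of $i,j$ that is an end of $B$. By Eq.~\eqref{detour}, $\tilde c$ is a metric. We now argue as Goemans and Bertsimas do \cite{gb}, using Lov\'asz's splitting theorem \cite{lovasz}. It concerns a multigraph with a vertex $v$ of even degree, in which any two other vertices are joined by $k\ge2$ edge-disjoint paths. It states that the edges at $v$ can be paired so that replacing each pair $iv,vj$ by $ij$ preserves this property. By scaling, it applies to rational weights.

Add an auxiliary edge $st$ of weight $1$, so that all cuts have weight at least $2$. At each vertex in turn, split pairs that do not involve this edge until the degree is $2$. Removing the auxiliary edge leaves a solution of the path LP, and the $\tilde c$-cost has not increased. Hence $\tilde c\cdot y_B'\ge\lambda_B-1/2$, that is,
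\begin{equation}\label{lower}
c\cdot y_B'\ge\lambda_B+\tfrac14\left[y_B'(\delta(s))+y_B'(\delta(t))-2\right].
\end{equation}
The brackets sum to at least $2T-2W$. Together with Eq.~\eqref{upper} this gives
\begin{equation}\label{comb}
c\cdot x\ge\sum_B\lambda_B+\frac T4+\frac{\sqrt N}3W-2L\sum_Bu_B.
\end{equation}

\emph{Bounding the deficits $u_B$.} Put $K=\lceil L^2\rceil$. Let $W_B$ be the weight of the long edges with an end in $B$ or in one of the next $K$ blocks. Let $B'$ be one of these $K$ blocks, with last city $g$. Then
\begin{equation}\label{two}
\mu_B+\mu_{B'}\ge2-W_B,\qquad \mu_B+1+T_g\ge2-W_B.
\end{equation}
For the first inequality, apply Eq.~\eqref{sec} to the set of cities lying between minimum cuts of $B$ and $B'$. Every short edge leaving this set has a piece in one of the two cuts. For the second, let the set end just before or just after $g$ instead. The short edges crossing these two places have weights summing to at most $2+2T_g$.

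Suppose $u_B>W_B$. By Eq.~\eqref{two}, the next $K$ blocks have no deficit, and their last cities satisfy $T_g\ge u_B-W_B$. These runs of $K$ blocks are therefore disjoint for different such $B$, and
\[
\sum_Bu_B\le\sum_BW_B+\frac TK\le4(K+1)W+\frac TK.
\]
For large $N$, Eq.~\eqref{comb} now yields $c\cdot x\ge\sum_B\lambda_B+T/8+W$. An optimal $x$ thus has $T=W=0$, and then all $u_B$ vanish. Each gate has degree $1$ in each of its two blocks, which proves (a).

For (b), let $x$ be a tour and let $\lambda_B$ be the length of a shortest Hamiltonian path of $B$. Only Eq.~\eqref{lower} needs a new proof. The multigraph $y_B'$ is connected and has degree $2$ at its inner cities, so all its $s$--$t$ cuts have the same parity. If they are odd, it has an Euler trail from $s$ to $t$, which we shortcut to a Hamiltonian path in the metric $\tilde c$. If they are even, it contains two edge-disjoint $s$--$t$ paths. Then $\tilde c\cdot y_B'\ge2c_{st}-1\ge\lambda_B-1/2$ by hypothesis.
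\end{proof}

Next, we study the path LP of a sequence of cities $0,\dots,n$. Let \emph{gap} $h$ be the space between cities $h$ and $h+1$. The edge $(i,j)$ \emph{covers} it if $i\le h<j$.

A feasible $x$ has total weight $n$, and weight at most $|I|-1$ inside any interval $I$. Since $k$ gaps cut the sequence into $k+1$ intervals, the edges covering at least one of them have weight at least $k$. By the fractional form of Hall's theorem, the weight of $x$ can be distributed so that every gap receives one unit from edges covering it. We regard this unit as the law of a random edge $(i_h,j_h)$ and call the collection of these laws an \emph{assignment}.

\begin{lemma}\label{easy}
The path LP of every string of radius at most $0.61$ has an integer optimum.
\end{lemma}

\begin{proof}
Put $r=0.61$. Let a point $q$ with $|q|\le r$ have first coordinate $\alpha$. Let $A$ and $A'$ be its distances from $(D,0)$ and $(D',0)$, where $1\le D<D'$. Then
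\begin{align}
A&\le D-\alpha+r^2/(2D),\label{par}\\
A'-A&\ge(D'-D)\sqrt{1-r^2/(DD')}.\label{hyp}
\end{align}
The first follows by squaring. The second follows from $A'>A$ and the Cauchy--Schwarz inequality:
\[
\frac{(A'-A)^2}{D'-D}\ge\frac{A'^2}{D'}-\frac{A^2}D=(D'-D)\Big(1-\frac{|q|^2}{DD'}\Big).
\]
For $k<a$, Eq.~\eqref{hyp} and the triangle inequality give
\begin{align}
c_{ka}-c_{k,a+1}&\le2r-\sqrt{1-r^2/2}<0.32,\label{one}\\
c_{k,a+2}-c_{ka}&\ge2\sqrt{1-r^2/3}-2r>0.65.\label{twostep}
\end{align}
The mirror images of these bounds hold as well. They are approximate forms of the monotonicity conditions behind classical solvable cases of the TSP \cite{burkard}.

\emph{A penalized problem.} The \emph{left arm} of $(i_h,j_h)$ consists of the gaps $i_h,\dots,h-1$. Its \emph{right arm} consists of the gaps $h+1,\dots,j_h-1$. Let $\Delta_a$ be the expected number of left arms containing gap $a$ minus the expected number of right arms containing it, with $\Delta_{-1}=\Delta_n=0$. The degree of city $a$ exceeds its prescribed value by $\Delta_a-\Delta_{a-1}$. So the degree constraints say exactly that all $\Delta_a$ vanish. Minimize
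\[
\Phi=\sum_h\mathbb E\,c_{i_hj_h}+0.32\sum_a|\Delta_a|
\]
over all choices of a random covering edge for each gap. The minimum is at most the value of the path LP. It suffices to show that a Hamiltonian path attains it.

Shortening an arm by two saves more than $0.65$ per unit weight, by Eq.~\eqref{twostep}, and adds at most $0.64$ to the penalty. Hence no minimizer has an arm of length two or more. If some $\Delta_a\ne0$, we remove the surplus of arms at gap $a$. By Eq.~\eqref{one} this does not increase $\Phi$. So some minimizer has all $\Delta_a=0$.

In this minimizer, gap $h$ holds the edge
\begin{equation}\label{zz}
(h-z_{h-1},\;h+1+z_{h+1})
\end{equation}
with random $z_{h\pm1}\in\{0,1\}$, where $z_{-1}=z_0=z_{n-1}=z_n=0$. The condition $\Delta_a=0$ says that gaps $a-1$ and $a+1$ give $z_a$ the same law. We can thus glue the laws into two Markov chains, one for even and one for odd $a$. Every outcome satisfies the degree constraints, so some deterministic sequence $z$ minimizes $\Phi$.

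\emph{This sequence has no adjacent ones.} Otherwise let $a$ be minimal with $z_a=z_{a+1}=1$, so that $z_{a-1}=0$. If $z_{a+2}=1$, the gaps $a$ and $a+1$ hold the edges $(a,a+2)$ and $(a,a+3)$. Exchanging them gives a minimizer with an arm of length two, which is impossible.

So $z_{a+2}=0$. By mirror symmetry we may assume that $q_{a+1}$ has first coordinate at least $a+1$. Setting $z_a=0$ changes $\Phi$ by
\begin{equation}\label{change}
(c_{ka}-c_{k,a+1})+(c_{a+1,a+2}-c_{a,a+2})
\end{equation}
for some $k<a$. Bound $c_{k,a+1}$ from below by the difference of the first coordinates, and $c_{ka}$ from above by Eq.~\eqref{par}. The first bracket is then at most $r+r^2/2-1<-0.203$.

For the second bracket, let $\zeta_{a+2}$ have first coordinate $\alpha$ and transverse length $\beta$. The assumption on $q_{a+1}$ gives $c_{a+1,a+2}\le A$, and the triangle inequality gives $c_{a,a+2}\ge R-r$, where
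\[
A^2=(1+\alpha)^2+(\beta+r)^2,\qquad R^2=(2+\alpha)^2+\beta^2.
\]
By Eq.~\eqref{par}, $R\le2+\alpha+r^2/4$. Therefore
\begin{align*}
(R-0.41)^2-A^2&\ge1.079+1.18\,\alpha-1.22\,\beta\\
&\ge1.079-1.70\,r>0.
\end{align*}
So $A<R-0.41$, and the second bracket is less than $0.2$. The change \eqref{change} is negative, a contradiction.

Without adjacent ones, the edges \eqref{zz} form the path $0,1,\dots,n$ with the disjoint pairs $a,a+1$ with $z_a=1$ transposed. This is a Hamiltonian path.
\end{proof}

Integrality is lost when three overlapping transpositions all shorten the path by similar amounts. No path can use two of them, but the LP can use half of each. The third lemma realizes this situation.

\begin{lemma}\label{gadget}
Let six cities be placed at
\begin{align*}
q_1&=-q_6=(-2.26,\,-0.668),\\
q_2&=-q_5=(-0.95,\,0.448),\\
q_3&=-q_4=(-0.322,\,-0.687).
\end{align*}
Continue the sequence on both sides by padding cities on a horizontal line at distance at most $0.03$ from the axis. Let their spacing be a constant in $[0.75,1]$, and let the innermost two have first coordinates of modulus in $[3,3.5]$. Then the path LP has a solution $\hat x$ that is cheaper than every Hamiltonian path.
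\end{lemma}

\begin{proof}
Let $\hat x$ equal $1/2$ on the triangles $123$ and $456$. Let it equal $1$ on the edges $24$ and $35$ and on the consecutive pairs involving padding cities. With an auxiliary edge $st$, this is the classical feasible point made of two half-weight triangles joined by three paths. To five decimals,
\begin{gather*}
c_{12}=1.72092,\quad c_{13}=1.93809,\quad c_{23}=1.29715,\\
c_{24}=1.29426,\quad c_{34}=1.51744.
\end{gather*}
Between cities $1$ and $6$, $\hat x$ costs $7.5447$. The order $123456$ costs $7.5536$, the orders $132456$ and $123546$ cost $7.5476$, and $124356$ costs $7.5478$. These four are the only paths that use nothing but consecutive pairs and the edges $13,24,35,46$.

To exclude all other paths, add $0.22$ to the length of an edge for each end it has in $\{2,5\}$. This adds the same amount to every path. Consecutive pairs now have length at most $1.941$. Each of the edges $13,24,35,46$ is shorter by at most $0.004$ than any consecutive pair it covers.

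Every remaining edge is longer by at least $0.05$ than each consecutive pair it covers. If it has an end in $\{2,3,4,5\}$ or passes over these cities, its length exceeds $2.2$. Otherwise it lies on one side, has length at least $1.49$, and covers only pairs of length at most $1.43$. Assigning the edges of a path to the gaps, we see that a path with such an edge exceeds the given order by at least $0.05-4\cdot0.004>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Lemma~\ref{easy} gives the lower bound. For the upper bound, compare the cities of Lemma~\ref{gadget} with the axis points $-2.5,-1.5,\dots,2.5$. The squared offsets are $0.503824$, $0.503204$ and $0.503653$, all below $0.71^2=0.5041$. Sufficiently many padding cities at $\pm3.5,\pm4.5,\dots$ turn this into an obstruction, up to a translation.

(ii) Plant an obstruction of radius less than $\sigma$ and apply Lemma~\ref{gates}(a).

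(iii) Put $\eps=N^{-1/3}L^{-3}$, so that $\sigma\le\scp+\eps$. Cut the circle at strong gates. Call a city \emph{extreme} if $|\xi_i|>\scp-L^2\eps$, which has probability $O(L^2\eps)$. The expected number of triples of extreme cities within $L$ steps is $O(NL^8\eps^3)=O(1/L)$. So whp every block contains at most two.

View a block as a string, of radius at most $\scp+2\eps$. We claim that some similarity transformation moves every city of the block by $O(L\eps)$ and shortens the offset of each extreme city by at least $3\eps$. For a single extreme city a translation does this. If there are two at distance at least $1/20$, take the similarity that moves each by $3\eps$ toward its base point. Its linear part can be chosen within $O(\eps)$ of the identity.

If the two are closer than $1/20$, their base points are neighbors, because $\scp<0.71$. The unit vectors $e,e'$ from the cities to their base points then satisfy
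\[
|e-e'|\le1.05/0.61+o(1)<\sqrt3.
\]
Hence $e\cdot e'>-1/2$, and translation by $8\eps(e+e')$ proves the claim.

The transformed string is padded and has radius less than $\scp$, so its path LP has an integer optimum. Similarities do not change the set of optima. Thus every block has an integer optimum, and Lemma~\ref{gates}(a) completes the proof.
\end{proof}

Part (iii) constrains the finite-size scaling. Ref.~\cite{sh} locates the transition at the maximum of the variance, where the solution probability is $1/2$. This point converges to $\scp$ and exceeds it by at least $N^{-1/3-o(1)}$. If it follows a law $\scp+aN^{-b}$, then $b\le1/3$.

For the degree LP we can find both the threshold and the order of the finite-size shift.

\begin{theorem}\label{degree}
Put $\ell_N=\ln\ln N/\ln N$. There is a constant $C$ such that whp the degree LP solves the instance if $\sigma\le1/4+\ell_N/200$, and fails if $\sigma\ge1/4+C\ell_N$.
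\end{theorem}

\begin{proof}
Put $\eps=\ell_N/200$ and $\bar\sigma=1/4+\eps$, and let $\sigma\le\bar\sigma$. Call the edges $(i,i+1)$ \emph{steps} and all others \emph{chords}. Define nonnegative slacks by
\[
f_e=\begin{cases}1+2\bar\sigma-c_e&\text{for steps},\\ c_e-(2-2\bar\sigma-1/N)&\text{for chords}.\end{cases}
\]
Suppose that a feasible $x$ is cheaper than the circular tour. Their difference is nonpositive on steps, nonnegative on chords, and sums to zero at each city. It therefore decomposes into closed walks that alternate between steps and chords. In one of these walks the chords are shorter in total than the steps, so the mean slack per step--chord pair is less than $4\eps+1/N\le5\eps$. Put $k=\lfloor1/(100\eps)\rfloor$. Repeating the walk if necessary, we find $k$ consecutive pairs with total slack less than $5k\eps\le1/20$.

Each step in this stretch is longer than $1.45$. Both its ends must have tangential displacements pointing away from each other, since otherwise its length is at most $\sqrt{1+\bar\sigma^2}+\bar\sigma+o(1)<1.3$. Each chord in the stretch is shorter than $1.55$. It must join second neighbors displaced toward each other, since otherwise its length is at least $2-\bar\sigma-o(1)>1.7$.

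So at each city the step and the chord lie on opposite sides, and the stretch never turns around. Its steps are $(i+3j,i+3j+1)$, $0\le j<k$, for some $i$. Their slacks give
\[
\sum_{j<k}\left(\bar\sigma-|\xi_{i+3j}|\right)<5k\eps.
\]
The terms are independent, and each stochastically dominates a uniform variable on $[0,1/4]$. The probability that this happens for some $i$ is at most
\[
N(20k\eps)^k/k!\le N(55\eps)^k=N^{-1+o(1)}.
\]

For the converse, put $\eps=C\ell_N$ and $k=\lceil3/\eps\rceil$. Take a string on the axis that consists of padding, a cap of four cities, $k$ triples, a second cap, and padding. In each triple, move the two outer cities inward by $1/4+\eps/2$. Leave all other cities undisplaced.

Give weight $1$ to the three edges of each triple and to the consecutive pairs that lead from the ends to the caps. On the first cap, with cities $1,2,3,4$, give weight $1/2$ to the triangle $124$ and weight $1$ to the edges $23$ and $34$. Mirror this on the second cap. The result has the degrees of a Hamiltonian path. A cap costs $5$ and a triple costs $3-2\eps$. The two caps and the triples together span a distance $3k+7$. The total cost is therefore
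\[
c_{st}+3-2k\eps\le c_{st}-3.
\]
It stays below $c_{st}$ if each of the $3k+O(1)$ cities is moved by at most $\eps/50$.

A given arc reproduces this string to that accuracy, with gates at its ends, with probability at least $\eps^{O(1/\eps)}$. For large $C$ this exceeds $N^{-1/2}$, so whp some block is of this kind. If a tour were optimal for the degree LP, it would also be optimal for the subtour LP. By Lemma~\ref{gates}(a) it would cross this block along a path of length at least $c_{st}$. Replacing that path by the weights above lowers the cost, a contradiction.
\end{proof}

The shift is thus not a power of $N$. The responsible configurations become longer as $\sigma$ approaches $1/4$, much like the rare regions behind Lifshitz tails \cite{lifshitz}.

The third transition of Ref.~\cite{sh} uses a subset of the \emph{blossom inequalities} \cite{edmonds},
\begin{equation}\label{blossom}
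\sum_{e\in\delta(H)\setminus F}x_e+\sum_{e\in F}(1-x_e)\ge1,
\end{equation}
where $H$ is a set of cities and $F\subseteq\delta(H)$ has odd size. Even the full family fails well before the reported value $1.47(8)$.

\begin{theorem}\label{blo}
For fixed $\sigma\in[1,2]$, the subtour LP with all blossom inequalities fails whp.
\end{theorem}

\begin{proof}
Apply the map $q\mapsto1.3\,q+(0.07,-0.035)$ to the six cities of Lemma~\ref{gadget}, and place a further city $2'$ on top of city $2$. Compare the cities $1,2,2',3,4,5,6$ with the axis points $-3,\dots,3$. All squared offsets are below $0.998$. Padding cities at $\pm4,\pm5,\dots$ have preimages that satisfy the hypotheses of Lemma~\ref{gadget}.

In $\hat x$, replace the edges $23$ and $24$ by weight $1$ on $22'$ and weight $1/2$ on each of $2'3$, $24$ and $2'4$. The cost and the degree constraints are preserved. The cut constraints still hold, because moving $2'$ to the side of $2$ never increases a cut. An additional city cannot shorten the best Hamiltonian path, so the new solution is still cheaper than every path.

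Plant this string with long padding, so that it satisfies the hypothesis of Lemma~\ref{gates}(b). The mean distance between consecutive cities is at most $\sqrt{1+2\sigma^2/3}<1.92$. By Hoeffding's inequality, applied separately to even and odd steps, whp all arcs of between $(\ln N)^3$ and $L$ steps satisfy the hypothesis too. An optimal tour thus crosses the planted block along a Hamiltonian path. Replace this path by the fractional solution to obtain a cheaper solution $x$ of the subtour LP.

It remains to check Eq.~\eqref{blossom}. The eight half-weight edges form a pentagon and a triangle that share city $4$. If $H$ separates their seven cities, then $\delta(H)$ contains at least two of these edges, and each contributes $1/2$. Otherwise $x$ is integer on $\delta(H)$ and has integer total weight inside $H$. By Eq.~\eqref{deg}, $\delta(H)$ then contains an even number of edges of weight $1$. They cannot form the odd set $F$, so some term in Eq.~\eqref{blossom} equals $1$.
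\end{proof}

We can also compare the transitions with the structure of the optimal tour. Ref.~\cite{sh} suggested that the degree LP begins to fail where the tour begins to differ from the circle. However, for radius $r<\sqrt2/3\approx0.471$ the middle expression in Eq.~\eqref{one} is negative. In the proof of Lemma~\ref{easy}, setting any $z_a$ to zero then strictly lowers the cost, so the given order is the only optimum. By Lemma~\ref{gates}(a), for fixed $\sigma<\sqrt2/3$ the circular order is whp the unique optimal tour. The transition at $1/4$ is therefore not accompanied by any change of the tour.

Finally, we turn to the dependence on the type of disorder. Theorems~\ref{main}--\ref{blo} hold in both dimensions. A planar obstruction is also an obstruction in space, so the threshold for $d=3$ is at most the one for $d=2$. Unbounded displacements change the picture completely.

\begin{theorem}\label{gauss}
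Let the coordinates of the $\xi_i$ be independent centered Gaussians with standard deviation $\sigma$. There are constants $C_1,C_2>0$ such that whp all three LPs solve the instance if $\sigma\le C_1/\sqrt{\ln N}$, and the subtour and degree LPs fail if $\sigma\ge C_2/\sqrt{\ln N}$.
\end{theorem}

\begin{proof}
For small $C_1$, whp all $|\xi_i|\le1/5$. Every step is then shorter than every chord. Since $x\le1$ and the total weight is $N$, the circular tour is optimal for the degree LP, and hence for the other two.

For any bounded $\sigma$, whp all $|\xi_i|=O(\sqrt{\ln N})$, so only the gate conditions with $|k|=O(\ln N)$ matter. Their joint probability is bounded away from zero, because the Gaussian tail probabilities are summable in $k$. Hence whp every arc of $(\ln N)^3$ cities again contains a gate. A given arc reproduces a fixed obstruction to the required accuracy, and satisfies these conditions at both ends, with probability at least $\exp[-O(1/\sigma^2)]$. For large $C_2$ this exceeds $N^{-1/2}$. There are $\Omega(N/\ln N)$ independent trials, so whp one succeeds. By Lemma~\ref{gates}(a) the subtour LP fails, and so does the degree LP.
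\end{proof}

Table~\ref{tab} compares the results with the numerical estimates.

\begin{table*}[htb]
\begin{ruledtabular}
\begin{tabular}{lllll}
 & \multicolumn{2}{l}{Extrapolated in Ref.~\cite{sh}} & \multicolumn{2}{l}{Proved here}\\
 & $\sigma_c$ & $b$ & $\sigma_c$ & finite-size shift\\
\colrule
subtour LP, $d=2$ & $1.07(5)$ & $0.43(3)$ & in $[0.61,0.71)$ & at least $N^{-1/3-o(1)}$\\
subtour LP, $d=3$ & $1.18(8)$ & $0.40(4)$ & in $[0.61,0.71)$ & at least $N^{-1/3-o(1)}$\\
subtour LP, Gaussian & $0.47(3)$ & $0.45(5)$ & $0$ & $\Theta(1/\sqrt{\ln N})$\\
degree LP & $0.51(4)$ & $0.29(6)$ & $1/4$ & $\Theta(\ln\ln N/\ln N)$\\
with blossoms & $1.47(8)$ & $0.40(3)$ & in $[0.61,1]$ & --\\
\end{tabular}
\end{ruledtabular}
\caption{Critical points and finite-size behavior. In the last row, $\sigma_c$ is the end of the initial range of $\sigma$ in which the LP solves the instance whp.}
\label{tab}
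\end{table*}

In summary, the subtour LP has a sharp easy--hard transition in this ensemble, as Schawe and Hartmann proposed. Its position is the smallest disorder that admits a finite obstruction, however improbable that obstruction may be. Our results do not conflict with their data at $N\le1448$. They do exclude the extrapolated critical points, and they show that the transitions share no common power law.

We have not determined the exact value of $\scp$ within our bounds, nor its exponent $b$. We conjecture that configurations of the type in Lemma~\ref{gadget} are extremal, which would put $\scp$ slightly below $0.71$. For the blossom LP we have not shown that the transition is sharp.

It would be interesting to find the smallest obstructions for stronger cutting planes, such as comb inequalities. More generally, similar rare configurations may govern LP transitions in other geometric ensembles, where extrapolation from small systems would then need the same care.

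\begin{thebibliography}{99}
\bibitem{papa} C.~H. Papadimitriou, Theor. Comput. Sci. \textbf{4}, 237 (1977).
\bibitem{dfj} G. Dantzig, R. Fulkerson, and S. Johnson, J. Oper. Res. Soc. Am. \textbf{2}, 393 (1954).
\bibitem{abcc} D.~L. Applegate, R.~E. Bixby, V. Chv\'atal, and W.~J. Cook, \emph{The Traveling Salesman Problem: A Computational Study} (Princeton University Press, 2006).
\bibitem{hw} A.~K. Hartmann and M. Weigt, \emph{Phase Transitions in Combinatorial Optimization Problems} (Wiley-VCH, 2005).
\bibitem{dh} T. Dewenter and A.~K. Hartmann, Phys. Rev. E \textbf{86}, 041128 (2012).
\bibitem{sh} H. Schawe and A.~K. Hartmann, EPL \textbf{113}, 30004 (2016); arXiv:1512.08554.
\bibitem{fp} A. Frieze and W. Pegden, \emph{Separating subadditive Euclidean functionals}, arXiv:1501.01944.
\bibitem{ps} W. Pegden and A. Sevekari, \emph{Comb inequalities for typical Euclidean TSP instances}, arXiv:2012.00292.
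\bibitem{bagaria} V. Bagaria, J. Ding, D. Tse, Y. Wu, and J. Xu, \emph{Hidden Hamiltonian cycle recovery via linear programming}, arXiv:1804.05436.
\bibitem{erw} H. Edelsbrunner, G. Rote, and E. Welzl, Theor. Comput. Sci. \textbf{66}, 157 (1989).
\bibitem{alkema} H. Alkema, M. de Berg, R. van der Hofstad, and S. Kisfaludi-Bak, \emph{Euclidean TSP in narrow strips}, arXiv:2003.09948.
\bibitem{gb} M.~X. Goemans and D.~J. Bertsimas, Math. Program. \textbf{60}, 145 (1993).
\bibitem{lovasz} L. Lov\'asz, \emph{Combinatorial Problems and Exercises} (North-Holland, 1979), Problem 6.53.
\bibitem{burkard} R.~E. Burkard, V.~G. Deineko, R. van Dal, J.~A.~A. van der Veen, and G.~J. Woeginger, SIAM Rev. \textbf{40}, 496 (1998).
\bibitem{lifshitz} I.~M. Lifshitz, Adv. Phys. \textbf{13}, 483 (1964).
\bibitem{edmonds} J. Edmonds, J. Res. Natl. Bur. Stand. \textbf{69B}, 125 (1965).
\end{thebibliography}

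\end{document}
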